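\documentclass[a4paper, 11pt]{amsart}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{bthm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\def\P{\mathbb{P}}
\def\E{\mathcal E}
\def\F{\mathcal F}
\def\G{\mathcal G}
\def\O{\mathcal O}
\def\Q{\mathcal Q}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Ulrich bundles with $c_2(\E)^2=0$: a short proof]{A short proof of the classification of Ulrich bundles with $c_2(\E)^2=0$}
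\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the classification, due to Buttinelli, Lopez and Vacca, of Ulrich bundles $\E$ with $c_2(\E)^2=0$ in dimension $n \ge 4$. It rests on the fact that pairwise incident lines are coplanar or concurrent, and it also covers the cases left open in their work. The same method classifies Ulrich bundles with $c_3(\E)=0$ when rank and dimension are at least $3$.
\end{abstract}

\maketitle

\section{Introduction}

A vector bundle $\E$ on a smooth irreducible $n$-dimensional variety $X \subset \P^N$ is Ulrich when the twists $\E(-1), \ldots, \E(-n)$ have no cohomology \cite{es, be}. Such a bundle is globally generated, so its Chern classes are represented by degeneracy loci, and their vanishing restricts the geometry of $X$. Buttinelli, Lopez and Vacca treated the condition $c_2(\E)=0$ in \cite{blv1}. In \cite[Thm.~3]{blv2} they classified the Ulrich bundles with $c_2(\E)^2=0$ for $n \ge 4$, apart from two cases with $c_1(\E)^4 \ne 0$: bundles of rank $2$, and bundles on fourfolds whose determinant is not ample. Their proof goes through adjunction theory for fivefolds, singular Del Pezzo varieties, the classification of threefolds covered by lines, extension theorems for morphisms, and computer calculations with Chern numbers.

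We give a direct proof, which needs none of these and includes the two missing cases. Let $\Phi$ be the morphism from $X$ to a Grassmannian defined by $\E$ and let $\nu = \dim \Phi(X)$, so that $c_1(\E)^k=0$ exactly when $k > \nu$. The bundles that appear are mostly of two kinds, both living on linear projective bundles (Definition \ref{triple}). In a \emph{linear Ulrich triple}, $\E$ is pulled back from the base. In a \emph{linear Ulrich extension}, the base is a curve and $\E$ is an extension of a pull-back by a line bundle of degree one on the fibers. The latter are the bundles of \cite[Ex.~10.1]{blv1} and \cite[Lemma 7.3(i)]{blv2}.

We begin with small values of $\nu$.

\begin{bthm}
\label{A}
Suppose that $X \subset \P^N$ has dimension $n \ge 2$ and degree $d \ge 2$, and that $\E$ is an Ulrich bundle on $X$ with $\nu < n$. Then:
\begin{itemize}
\item[(i)] The fibers of $\Phi$ are linear spaces of dimension at most $\max\{n-\nu, \nu-1\}$.
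\item[(ii)] If they all have dimension $n-\nu$, in particular if $n \ge 2\nu-1$, then $(X,\O_X(1),\E)$ is a linear Ulrich triple over a variety of dimension $\nu$.
\end{itemize}
\end{bthm}

The linearity of the fibers and the range $n \ge 2\nu$ are due to Lopez and Sierra \cite[Thm.~2 and Cor.~4]{ls}. The case $(n,\nu)=(5,3)$ takes up most of the proof of \cite[Thm.~1]{blv2}.

The main result is the following.

\begin{bthm}
\label{B}
Suppose that $X \subset \P^N$ has dimension $n \ge 4$ and degree $d \ge 2$, and that $\E$ is an Ulrich bundle of rank $r \ge 2$ on $X$. Then $c_2(\E)^2=0$ if and only if one of the following holds:
\begin{itemize}
\item[(a)] $(X,\O_X(1),\E)$ is a linear Ulrich triple over a variety of dimension at most $3$.
\item[(b)] $n=4$, the general fiber of $\Phi$ is a line, and some fibers are planes.
\item[(c)] $(X,\O_X(1),\E)$ is a linear Ulrich extension.
\end{itemize}
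In cases {\rm (a)} and {\rm (b)} we have $c_1(\E)^4=0$. In case {\rm (c)}, $\det \E$ is ample and $c_3(\E)=0$. Finally, $c_2(\E)=0$ if and only if $(X,\O_X(1),\E)$ is a linear Ulrich triple over a curve.
\end{bthm}

Case (b) does occur, see \cite[Ex.~8.2]{blv2}. Remark \ref{compare} recovers \cite[Thms.~1 and 3]{blv2} clause by clause. For fourfolds with $c_1(\E)^4=0$, those statements are phrased as a reference to the list of Lopez, Mu\~noz and Sierra \cite[Thm.~1]{lms}. We quote that list for this one clause, as \cite{blv2} does. None of our three theorems depends on it.

Here is the idea. Near a general point $x$, the map $\Phi$ is given by a matrix of functions with $r$ rows, whose columns are the sections vanishing at $x$. Two entries of a column are local equations of a degeneracy locus for $c_2(\E)$. If $c_2(\E)^2=0$, no two such loci meet transversally, so their conormal spaces give pairwise incident lines in the projectivized cotangent space at $x$. These lines are coplanar or concurrent. If they are coplanar, then $\nu \le 3$. Otherwise, in a suitable frame, the entries of $r-1$ rows have proportional differentials at $x$. For an Ulrich bundle each row cuts out a linear space, so $X$ contains a $\P^{n-1}$ through $x$, and this leads to (c).

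A change in the linear algebra gives one more result, which is not needed for Theorem \ref{B}.

\begin{bthm}
\label{C}
Suppose that $X \subset \P^N$ has dimension $n \ge 3$ and degree $d \ge 2$, and that $\E$ is an Ulrich bundle of rank $r \ge 3$ on $X$. Then $c_3(\E)=0$ if and only if $(X,\O_X(1),\E)$ is a linear Ulrich triple over a curve or a surface, or a linear Ulrich extension.
\end{bthm}

This sharpens \cite[Thm.~2]{blv2}, which under these hypotheses gives three possibilities for the pair $(X,\O_X(1))$, see Remark \ref{compare2}.

\section{Notation}

The ground field is $\C$. The following conventions hold in the whole paper.

\begin{itemize}
\item $X \subset \P^N$ is smooth, irreducible and projective, with $n=\dim X \ge 2$ and $d=\deg X \ge 2$. Its hyperplane class is $H$. Chern classes are taken in the Chow ring.
\item A $k$-plane is a $k$-dimensional linear subspace of $\P^N$. The Grassmannian of $k$-planes is $\mathbb G(k,N)$, and that of $r$-dimensional subspaces of a vector space $V$ is $\Gr(r,V)$.
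\item $\P(\F)=\Proj(\Sym \F)$. We call $X$ a \emph{linear $\P^k$-bundle} over a smooth variety $B$ when $(X,\O_X(1)) \cong (\P(\F),\O_{\P(\F)}(1))$ for a bundle $\F$ of rank $k+1$ on $B$, necessarily very ample. The projection is $\pi : X \to B$.
\item A sheaf is \emph{acyclic} if all its cohomology groups, including $H^0$, vanish.
\end{itemize}

\section{Preliminary results}

\subsection{Bilinear maps}

Let $\beta : K \times U \to \Omega$ be a bilinear map of finite-dimensional vector spaces. For $s \in K$ we set $\beta_s = \beta(s,\cdot) : U \to \Omega$. For a subspace or an element $A$ of $U$, we write $\beta(K,A)$ for the span of the $\beta_s(A)$, $s \in K$.

\begin{defi}
We call $\beta$ \emph{compressed} if $\dim \beta(K,A) \le 1$ for some hyperplane $A \subset U$.
\end{defi}

The name comes from the compression spaces of \cite{eh}. Part (i) below is classical.

\begin{lemma}
\label{la}
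Let $m = \dim \beta(K,U)$.
\begin{itemize}
\item[(i)] If $m \ge 2$ and $\rk \beta_s \le 1$ for all $s$, then $\beta(K,A)=0$ for some hyperplane $A \subset U$.
\item[(ii)] If $m \ge 4$ and $\dim (\beta_s(V_1)+\beta_t(V_2)) \le 3$ for all $s,t \in K$ and all $2$-dimensional subspaces $V_1, V_2 \subset U$, then $\beta$ is compressed.
\end{itemize}
\end{lemma}
\begin{proof}
(i) If two maps of rank one have different images and different kernels, their sum has rank two. As $m \ge 2$, there are nonzero $\beta_s, \beta_t$ with different images, hence with the same kernel $A$. The image of any other nonzero $\beta_w$ differs from one of these two images, so its kernel is $A$ as well.

(ii) By (i) we may assume that $\rk \beta_s \ge 2$ for some $s$, hence for general $s$. Then $\beta(K,U)$ is spanned by the $2$-dimensional subspaces that lie in the image of some $\beta_s$. View these subspaces as projective lines. By hypothesis any two of them meet, so they are coplanar or concurrent. As $m \ge 4$ they are not coplanar, hence all the subspaces contain a vector $\omega \ne 0$. Let $\bar\beta : K \times U \to \Omega/\C\omega$ be the induced map. Then $\rk \bar\beta_s \le 1$ for all $s$, since otherwise $\im \beta_s$ would have a $2$-dimensional subspace not containing $\omega$. Now (i), applied to $\bar\beta$, gives a hyperplane $A$ with $\beta(K,A) \subset \C\omega$.
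\end{proof}

\subsection{Varieties covered by linear spaces}

A \emph{covering family} of $k$-planes is an irreducible closed subvariety $B \subset \mathbb G(k,N)$ whose members have union $X$. Suppose that a closed subset of $\mathbb G(k,N)$ consists of $k$-planes in $X$ and has a member through the general point of $X$. Then one of its irreducible components is a covering family, because each component sweeps out a closed set.

The following facts are standard.

\begin{lemma}
\label{planes}
\leavevmode
\begin{itemize}
\item[(i)] If the members of a covering family $B$ of $k$-planes are pairwise disjoint, then $B$ is smooth and $X$ is a linear $\P^k$-bundle over $B$ having them as fibers.
\item[(ii)] If $n \ge 3$, any two distinct $(n-1)$-planes in $X$ are disjoint.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Let $\P(\F) \to B$ be the universal family. The map $\P(\F) \to X$ is bijective, hence an isomorphism by Zariski's Main Theorem, and it pulls $\O_X(1)$ back to $\O_{\P(\F)}(1)$. Since $\P(\F)$ is smooth, so is $B$.

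(ii) Suppose that two of them, $P$ and $P'$, meet. As they are divisors on $X$, the linear space $P \cap P'$ is a hyperplane of $P'$, and it contains a line $L$. Computing on $P'$ we get $P \cdot L = 1$, so $\O_P(P) \cong \O_P(1)$. Thus $P^2H^{n-2}=PH^{n-1}=1$, and the Hodge index inequality $(P^2H^{n-2})H^n \le (PH^{n-1})^2$ contradicts $d \ge 2$.
\end{proof}

\section{Globally generated bundles}

Let $\E$ be globally generated of rank $r$ on $X$ and let $W=H^0(\E)$. For $x \in X$ set
$$K_x=\{s \in W : s(x)=0\}, \qquad U_x = \E(x)^* = K_x^{\perp} \subset W^*.$$
We have the morphism $\Phi : X \to \Gr(r,W^*)$, $x \mapsto U_x$, and we set $\nu = \dim \Phi(X)$. The bundle $\E$ is the pull-back under $\Phi$ of the universal rank $r$ quotient of $W$, whose determinant is ample. A general translate of a cycle of codimension greater than $\nu$ misses $\Phi(X)$ by Kleiman's theorem \cite[Thm.~2]{kl}. Therefore
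\begin{equation}
\label{van}
c_1(\E)^{\nu} \ne 0, \ \hbox{and every monomial of codimension greater than $\nu$ in the $c_i(\E)$ is zero.}
\end{equation}

\begin{defi}
Fix $x \in X$ and write $K=K_x$, $U=U_x$. A section $s \in K$ has a differential $d_xs : T_xX \to \E(x)$. The \emph{second fundamental form} of $\E$ at $x$ is
$$\beta : K \times U \to T_x^*X, \qquad \beta(s,u)=u \circ d_xs.$$
\end{defi}

To compute it, take any basis $u_1, \ldots, u_r$ of $U$ and sections $e_1, \ldots, e_r \in W$ whose values at $x$ form the dual basis. They are a frame of $\E$ near $x$, and for $s \in K$ we have
\begin{equation}
\label{loc}
s = \sum_{i=1}^r f_i^s e_i, \qquad f_i^s(x)=0, \qquad \beta(s,u_i)=d_xf_i^s.
\end{equation}
The principle that vanishing Chern classes force $\beta$ to be degenerate is an old one, compare \cite[\S 4]{gh}. We need it in the following form.

\begin{lemma}
\label{chern}
\leavevmode
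\begin{itemize}
\item[(i)] At a general point of $X$ we have $\dim \beta(K,U)=\nu$.
\item[(ii)] Suppose that $c_{k_1}(\E) \cdots c_{k_p}(\E)=0$, where $1 \le k_j \le r$. Then, at any point of $X$, for all $s_j \in K$ and all subspaces $V_j \subset U$ of dimension $k_j$,
$$\dim \big(\beta_{s_1}(V_1)+\cdots+\beta_{s_p}(V_p)\big) < k_1+\cdots+k_p.$$
\end{itemize}
\end{lemma}
\begin{proof}
(i) For $y$ near $x$ we have $K_y=\{s-\sum_i f_i^s(y)e_i : s \in K\}$. So the $f_i^s$, with $s$ running over a basis of $K$, are the components of $\Phi$ in a standard chart of the Grassmannian. Hence $\dim \beta(K,U) = \rk d_x\Phi$, which is $\nu$ for general $x$.

(ii) For $\sigma \in W^{r+1-k}$, let $Z(\sigma)$ be the locus where the sections in $\sigma$ are linearly dependent. Given $s \in K$ and $V \subset U$ of dimension $k$, choose the basis in \eqref{loc} so that $V=\langle u_1, \ldots, u_k \rangle$, and let $\sigma=(s,e_{k+1}, \ldots, e_r)$. For $\sigma'=(s',e'_{k+1}, \ldots, e'_r)$ close to $\sigma$, the locus $Z(\sigma')$ is defined near $x$ by the first $k$ coordinates of $s'$ in the frame $e_1, \ldots, e_k, e'_{k+1}, \ldots, e'_r$. These equations depend holomorphically on $\sigma'$. For $\sigma'=\sigma$ they are $f_1^s, \ldots, f_k^s$, whose differentials at $x$ span $\beta_s(V)$.

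Let $\sigma_j$ be obtained in this way from $(s_j,V_j)$ and set $q=\sum k_j$. If the inequality fails, the $q$ equations of $\bigcap Z(\sigma_j)$ have independent differentials at $x$. By the implicit function theorem, $\bigcap Z(\sigma_j') \ne \emptyset$ for all $(\sigma_j')$ in a Euclidean neighborhood of $(\sigma_j)$. This neighborhood is Zariski dense, so we may take $(\sigma'_j)$ general. Then the $Z(\sigma'_j)$ are the preimages under $\Phi$ of general translates of the special Schubert varieties, which represent the Chern classes of the universal quotient \cite[\S 14.7]{fu}. By Kleiman's theorem $\bigcap Z(\sigma_j')$ has pure codimension $q$, so its components, with positive multiplicities, represent $c_{k_1}(\E) \cdots c_{k_p}(\E)$. This class then has positive degree, a contradiction.
\end{proof}

\section{Ulrich bundles}

By \cite[Prop.~2.1]{es}, an Ulrich bundle $\E$ on $X$ has a linear resolution as a sheaf on $\P^N$. We use only its first step, an exact sequence
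\begin{equation}
\label{pres}
\O_{\P^N}(-1)^{\oplus l} \to W \otimes \O_{\P^N} \to \E \to 0, \qquad W=H^0(\E).
\end{equation}
The next lemma is a form of \cite[Thm.~2]{ls}, which is also a starting point of the study of non-big Ulrich bundles in \cite{lms, lt}. It follows quickly from \eqref{pres}.

\begin{lemma}
\label{lin}
Let $\E$ be Ulrich, let $x \in X$ and let $0 \ne u \in U_x$. Then $\Pi_u=\{y \in X : u \in U_y\}$ is a linear space, and $T_x\Pi_u \subset T_xX$ is the annihilator of $\beta(K,u)$. In particular $\beta(K,u) \ne 0$, the fibers of $\Phi$ are linear spaces, and $\nu \ge 1$.
\end{lemma}
\begin{proof}
Let $\Q$ be the quotient of $\E$ by the subsheaf generated by the hyperplane $\Ker u \subset W$. Its fiber at $y \in X$ is $W/(K_y+\Ker u)$, so its support is $\Pi_u$. By \eqref{pres}, $\Q$ is the cokernel of a map $\O_{\P^N}(-1)^{\oplus l} \to \O_{\P^N}$. Hence $\Pi_u$ is a linear space and $\Q$ is its reduced structure sheaf.

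Now take $u_1=u$ in \eqref{loc}. Then $\Ker u = K \oplus \langle e_2, \ldots, e_r \rangle$, so that $\Q \cong \O_X/(f_1^s : s \in K)$ near $x$. Thus the $f_1^s$ generate the ideal of $\Pi_u$ at $x$, which gives the tangent space. Finally, $\Pi_u \ne X$ because $d \ge 2$, and $\Phi^{-1}(\Phi(x))$ is the intersection of the $\Pi_u$ for $0 \ne u \in U_x$.
\end{proof}

\begin{defi}
\label{triple}
Let $X=\P(\F)$ be a linear $\P^{n-b}$-bundle over $B$, where $1 \le b = \dim B < n$.
\begin{itemize}
\item[(i)] $(X,\O_X(1),\E)$ is a \emph{linear Ulrich triple} over $B$ if $\E \cong \pi^*(\G(\det \F))$ for a bundle $\G$ such that $\G \otimes S^i\F^*$ is acyclic for $0 \le i \le b-1$.
\item[(ii)] $(X,\O_X(1),\E)$ is a \emph{linear Ulrich extension} if $b=1$ and there is an exact sequence
$$0 \to (\pi^*M)(1) \to \E \to \pi^*(\G(\det \F)) \to 0,$$
where $M$ is an acyclic line bundle and $\G$ is an acyclic bundle of rank $r-1 \ge 1$ on $B$.
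\end{itemize}
\end{defi}

On a linear $\P^k$-bundle with $k \ge 1$, the direct images of $\O_X(t)$ \cite[Ex.~III.8.4]{ha} give, for any bundle $\mathcal V$ on $B$,
\begin{equation}
\label{push}
H^j((\pi^*\mathcal V)(t)) \cong
\begin{cases}
H^j(\mathcal V \otimes S^t\F) & \hbox{if } t \ge 0,\\
0 & \hbox{if } -k \le t \le -1,\\
H^{j-k}(\mathcal V(-\det \F) \otimes S^{-t-k-1}\F^*) & \hbox{if } t \le -k-1.
\end{cases}
\end{equation}
We also recall that, by cohomology and base change, a bundle that is trivial on all fibers of $\pi$ is a pull-back from $B$. The following is known, see \cite[Lemma 4.1]{lo} and \cite[Ex.~10.1]{blv1}.

\begin{lemma}
\label{models}
\leavevmode
\begin{itemize}
\item[(i)] For $X$ as in Definition \ref{triple}, a bundle $\E$ that is trivial on all fibers of $\pi$ is Ulrich if and only if $(X,\O_X(1),\E)$ is a linear Ulrich triple over $B$.
\item[(ii)] In a linear Ulrich extension, $\E$ is Ulrich, $\det \E$ is ample, $c_2(\E) \ne 0$ and $c_2(\E)^2=c_3(\E)=0$.
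\end{itemize}
\end{lemma}
\begin{proof}
For (i), write $\E=\pi^*(\G(\det \F))$ and apply \eqref{push} with $-n \le t \le -1$. In (ii), both ends of the sequence are Ulrich by \eqref{push}, hence so is $\E$. Let $g$ be the genus of $B$ and let $D=c_1(\G(\det \F))$. We have $\deg \F=d$, and Riemann--Roch gives $\deg M=g-1$ and $\deg D=(r-1)(d+g-1) \ge 1$. Everything now follows from
$$c(\E)=(1+H+\pi^*M)(1+\pi^*D)=1+\big(H+\pi^*(M+D)\big)+H\cdot\pi^*D$$
and $\deg (M+D) \ge 0$.
\end{proof}

\section{Ulrich bundles with $c_1(\E)^n=0$}

We compare a large fiber of $\Phi$ with a limit of general fibers. For related equidimensionality results on scrolls, see \cite[Thm.~1.7]{ei} and \cite[Prop.~14.1.3]{bs}.

\begin{proof}[Proof of Theorem \ref{A}]
Set $k=n-\nu \ge 1$. By Lemma \ref{lin} the fibers of $\Phi$ are linear spaces different from $X$, and they have dimension at least $k$. The $k$-planes in $X$ contracted by $\Phi$ are those on which $\det \E$ has degree zero. They form a closed set, which therefore contains a covering family $B$. Every fiber of $\Phi$ contains a member of $B$. In particular a general fiber $\Lambda_0$ belongs to $B$, and its normal bundle is trivial by generic smoothness.

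Let $F$ be a fiber of dimension $k+j$ with $j \ge 1$, and let $q \ge 1$ be its codimension. Suppose that $q \le k$. Choose $\Lambda \in B$ contained in $F$ and let $h$ be the hyperplane class of $\Lambda$. Since $\Lambda$ and $\Lambda_0$ are algebraically equivalent and $F \cap \Lambda_0=\emptyset$, we have
$$c_i(T_X) \cdot H^{k-i} \cdot \Lambda = \binom{k+1}{i} \ \hbox{ for } 0 \le i \le k, \qquad F \cdot H^{k-q} \cdot \Lambda=0.$$
In other words, $c({T_X}_{|\Lambda})=(1+h)^{k+1}$ and $[F]_{|\Lambda}=0$. As $c({T_F}_{|\Lambda})=(1+h)^{k+j+1}$, we get $c({N_{F/X}}_{|\Lambda})=(1+h)^{-j}$. The self-intersection formula now gives the contradiction
$$0=[F]_{|\Lambda}=c_q({N_{F/X}}_{|\Lambda})=(-1)^q\binom{j+q-1}{q}h^q \ne 0.$$
Hence $q \ge k+1$, that is $\dim F \le \nu-1$. This proves (i).

If all fibers have dimension $k$, they are the members of $B$. As $\E$ is trivial on them, (ii) follows from Lemmas \ref{planes}(i) and \ref{models}(i).
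\end{proof}

\section{Ulrich bundles with $c_2(\E)^2=0$}

Linear Ulrich extensions can be recognized from their second fundamental form.

\begin{prop}
\label{ext}
Let $n \ge 3$ and let $\E$ be an Ulrich bundle of rank $r \ge 2$ with $\nu \ge 2$. If $\beta$ is compressed at the general point of $X$, then $(X,\O_X(1),\E)$ is a linear Ulrich extension.
\end{prop}
\begin{proof}
Let $x$ be general and let $A \subset U_x$ be a hyperplane with $\dim \beta(K,A) \le 1$. Note that $A \ne 0$. For $0 \ne u \in A$, Lemma \ref{lin} gives $\beta(K,u) \ne 0$, hence $\beta(K,u)=\beta(K,A)$. By the same lemma the spaces $\Pi_u$, $0 \ne u \in A$, are $(n-1)$-planes with the same tangent space at $x$. So they are all equal to one $(n-1)$-plane $P$, and
\begin{equation}
\label{pa}
P \subset X \quad \hbox{and} \quad A \subset U_y \ \hbox{ for all } y \in P.
\end{equation}
The pairs $(P,A)$ satisfying \eqref{pa} form a closed subset of $\mathbb G(n-1,N) \times \Gr(r-1,W^*)$. Its image in the first factor is closed, so it contains a covering family $B$. By Lemma \ref{planes}, $X=\P(\F)$ is a linear $\P^{n-1}$-bundle over the smooth curve $B$.

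On every fiber $P$ of $\pi$, \eqref{pa} gives a surjection $\E_{|P} \to A^* \otimes \O_P$. Its kernel is $(\det \E)_{|P} \cong \O_P(a)$, where $a \ge 0$ does not depend on $P$. In fact $a \ge 1$, for otherwise $\Phi$ would contract the fibers and $\nu \le 1$. Since $H^1(\O_P(a))=0$, we get
$$\E_{|P} \cong \O_P(a) \oplus \O_P^{\oplus (r-1)}.$$
By cohomology and base change, $M=\pi_*(\E(-a))$ is a line bundle and $(\pi^*M)(a) \to \E$ restricts on each fiber to the inclusion of $\O_P(a)$. Its cokernel is thus a bundle, trivial on all fibers, and we obtain
\begin{equation}
\label{seq}
0 \to (\pi^*M)(a) \to \E \to \pi^*(\G(\det \F)) \to 0
\end{equation}
for some bundle $\G$ of rank $r-1$ on $B$.

Twist \eqref{seq} by $\O_X(-p)$ with $p=1,2$. The middle term is acyclic because $\E$ is Ulrich, and the right term is acyclic because $p \le n-1$. Hence $(\pi^*M)(a-p)$ is acyclic. If $a \ge 2$, then \eqref{push} and Riemann--Roch show that $M \otimes S^{a-1}\F$ and $M \otimes S^{a-2}\F$ both have slope $g(B)-1$. But their slopes differ by $d/n$. So $a=1$, and the case $p=1$ says that $M$ is acyclic. Finally, twist \eqref{seq} by $\O_X(-n)$. The first two terms are acyclic, hence so is $\G$, by \eqref{push}.
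\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Assume that $c_2(\E)^2=0$. If $\nu \ge 4$, then $\beta$ is compressed at the general point by Lemmas \ref{chern} and \ref{la}(ii), and Proposition \ref{ext} gives (c). If $\nu \le 3$, Theorem \ref{A}(ii) gives (a), unless $n=4$, $\nu=3$ and some fiber of $\Phi$ is not a line. Such a fiber is a plane by Theorem \ref{A}(i), and this is (b).

Conversely, in cases (a) and (b) we have $\nu \le 3$, so $c_1(\E)^4=c_2(\E)^2=0$ by \eqref{van}. The assertions about (c) are in Lemma \ref{models}(ii).

Suppose now that $c_2(\E)=0$. Then $\rk \beta_s \le 1$ for all $s$, by Lemma \ref{chern}(ii). If $\nu \ge 2$, Lemma \ref{la}(i) gives, at a general point, a vector $u \ne 0$ with $\beta(K,u)=0$, against Lemma \ref{lin}. So $\nu=1$, and Theorem \ref{A} gives a linear Ulrich triple over a curve. Conversely, a bundle pulled back from a curve has $c_2=0$.
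\end{proof}

\begin{remark}
\label{compare}
We check the four clauses of \cite[Thm.~3]{blv2}, whose hypotheses are those of Theorem \ref{B} together with $c_2(\E)^2=0$. Clauses (ii)--(iv) also assume $c_2(\E) \ne 0$.
\begin{itemize}
\item[(i)] This is the characterization of $c_2(\E)=0$ in Theorem \ref{B}.
\item[(ii)] Here $c_1(\E)^4=0$. For $n \ge 5$ the assertion is that (a) holds, which we have proved. For $n=4$ it is that $(X,\O_X(1),\E)$ is one of the entries (ii1), (iii)--(x) of \cite[Thm.~1]{lms}. That theorem states that a non-big Ulrich bundle with $c_1(\E)^4=0$ on a smooth fourfold is in one of these entries, or is trivial on $\P^4$, or gives a linear Ulrich triple over a curve. Our $\E$ is not big, being pulled back from a variety of dimension at most $3$, and the last two options have $c_2(\E)=0$.
\item[(iii)] Here $c_1(\E)^4 \ne 0$ and $c_3(\E) \ne 0$. By Theorem \ref{B} this never happens.
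\item[(iv)] Here $c_1(\E)^4 \ne 0$, $c_3(\E)=0$ and $r \ge 3$. The assertion is that we have a linear Ulrich extension or a linear Ulrich triple over a surface, except possibly when $n=4$ and $\det \E$ is not ample. By Theorem \ref{B} we always have a linear Ulrich extension, also for $r=2$.
\end{itemize}
In the same way \cite[Thm.~1]{blv2}, on the condition $c_1(\E)^4=0$ in any rank and degree, follows from Theorem \ref{A}, \eqref{van}, Lemma \ref{models}(i) and items (i) and (ii) above. One only has to add that the Ulrich bundles on a linear space are the trivial ones \cite[Prop.~2.1]{es}.
\end{remark}

\section{Ulrich bundles with $c_3(\E)=0$}

We need a substitute for Lemma \ref{la}(ii). It can be read off from the classification of spaces of matrices of rank at most two \cite{at, eh}, but a direct proof is short.

\begin{lemma}
\label{la2}
Let $\beta : K \times U \to \Omega$ be bilinear, with $m=\dim \beta(K,U) \ge 3$ and $\rk \beta_s \le 2$ for all $s$. If the bilinear form $v_0 \circ \beta$ has rank at least $3$ for some $v_0 \in \Omega^*$, then $\beta$ is compressed.
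\end{lemma}
\begin{proof}
We may assume that $\Omega=\beta(K,U)$, so that $v \circ \beta \ne 0$ for $v \ne 0$. By Lemma \ref{la}(i) we may also assume that the open set $K^{\circ}=\{s : \rk \beta_s=2\}$ is not empty. Then
$$\Gamma=\{(s,v) \in K^{\circ} \times \Omega^* : v \circ \beta_s=0\}$$
is a vector bundle of rank $m-2$ over $K^{\circ}$. The closure $\Sigma$ of its image in $\Omega^*$ is an irreducible cone of dimension $m-2+\rho$, with $0 \le \rho \le 2$. The nonempty fibers of $\Gamma \to \Sigma$ have dimension at least $\dim K-\rho$, hence $\rk (v \circ \beta) \le \rho$ for all $v \in \Sigma$. Since $\Sigma \ne \{0\}$ we have $\rho \ne 0$, and since $v_0 \notin \Sigma$ we have $\rho \ne 2$. So $\rho=1$ and $\Sigma$ is a hypersurface.

On the closure of $\Sigma+\Sigma$ we have $\rk (v \circ \beta) \le 2$. This closure is irreducible, contains $\Sigma$ and misses $v_0$, so it equals $\Sigma$. Therefore $\Sigma$ is a hyperplane $\omega^{\perp}$, and $\omega \in \im \beta_s$ for all $s \in K^{\circ}$. Thus every $\beta_s$ has rank at most one modulo $\omega$, and Lemma \ref{la}(i) gives a hyperplane $A$ with $\beta(K,A) \subset \C\omega$.
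\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
The bundles listed have $c_3(\E)=0$, by \eqref{van} and Lemma \ref{models}(ii). Conversely, let $c_3(\E)=0$. If $\nu \le 2$ we apply Theorem \ref{A}, so assume $\nu \ge 3$. At a general point $x$, Lemma \ref{chern} gives $\dim \beta(K,U) \ge 3$ and $\rk \beta_s \le 2$ for all $s$. Since $d \ge 2$, there is a nonzero $v_0 \in T_xX$ such that the line through $x$ with direction $v_0$ is not contained in $X$. Then $v_0$ is tangent to none of the linear spaces $\Pi_u$, $0 \ne u \in U$. By Lemma \ref{lin} this means that $v_0 \circ \beta$ has rank $r \ge 3$. We conclude by Lemma \ref{la2} and Proposition \ref{ext}.
\end{proof}

\begin{remark}
\label{compare2}
Under the hypotheses of Theorem \ref{C}, the first part of \cite[Thm.~2]{blv2} says that, if $c_3(\E)=0$, there is a morphism $p : X \to B'$ that is a linear projective bundle over a curve or a surface, or a hyperquadric fibration over a curve. The map $\pi : X \to B$ given by Theorem \ref{C} is one.

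The second part describes $\E$ in terms of any such $p$, when $n \ge 4$ and $c_2(\E)^2=0$. If $n=4$ and both $B$ and $B'$ are surfaces, then $\det \E$ is not ample, which is one of the conclusions allowed there. Otherwise the fibers of $\pi$ are projective spaces of dimension greater than $\dim B'$, so $p$ contracts them. Each smooth fiber of $p$ has Picard number one and contains a fiber of $\pi$, so it is contracted by $\pi$. Hence $p$ is not a hyperquadric fibration, and it has the same fibers as $\pi$. Theorem \ref{C} now gives the statements (a1)--(c1) of \cite[Thm.~2]{blv2}.
\end{remark}

\end{document}
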